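\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\K{\mathscr K}
\newcommand\LL{\mathscr L}
\newcommand\A{\mathscr A}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Tverberg graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph on the vertex set of a simplex $\Delta_n$ is a Tverberg graph if every map $\Delta_n\longrightarrow\R^d$ has a Tverberg partition into $r$ faces none of which contains an edge. Let $p$ be a prime dividing $r$ and let $n\geq(d+1)(r-1)$. We prove that the following are Tverberg graphs for affine maps, and for continuous maps if $r=p$: forests and block graphs of maximum degree at most $p-2$; all $m$-degenerate graphs of maximum degree $\Delta$ with $m+\Delta<p$; and unions of disjoint cliques of size at most $\ell$ with a graph of maximum degree $\Delta$, where $\ell+2\Delta<p$. The first two bounds are optimal for $r=p$, and the first nearly doubles the known bound for forests. The third extends the optimal coloured Tverberg theorem. For prime $r$ and block graphs of maximum degree at most $r-1$ we find the exact number of vertices needed. The proofs replace connectivity estimates by a trace computation with the graph polynomial over $\FF_p$.
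\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

Let $r\geq2$ and $d\geq1$ be integers and put $N:=(d+1)(r-1)$. A \emph{Tverberg partition} of a map $f\colon\Delta_n\longrightarrow\R^d$ is an $r$-tuple of pairwise disjoint faces of the simplex $\Delta_n$ whose images share a point. Tverberg~\cite{Tv} showed in 1966 that affine maps have such partitions as soon as $n\geq N$. For continuous maps this remains true if $r$ is a prime~\cite{BSS} or a prime power~\cite{Oz,Vo}, and it fails in high dimensions for all other $r$, see~\cite{MW,BFZ19}.

One may ask for a Tverberg partition which keeps prescribed pairs of vertices apart. Following Hell~\cite{He} and Engstr\"om~\cite{En}, these pairs are recorded as the edges of a graph.

\begin{definition}
Let $n\geq N$ and let $H$ be a graph on the vertex set of $\Delta_n$. A Tverberg partition \emph{respects} $H$ if none of its faces contains an edge of $H$. We call $H$ a \emph{Tverberg graph} for affine (continuous) maps if each affine (continuous) map $\Delta_n\longrightarrow\R^d$ has a Tverberg partition which respects $H$ and uses every vertex.
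\end{definition}

The first examples were matchings, for odd primes $r$, found by Vu\v ci\'c and \v Zivaljevi\'c~\cite{VZ}. For prime powers Hell~\cite{He} added paths, cycles, stars and complete graphs on up to $\frac{r+1}2$ vertices. Engstr\"om~\cite{En} showed that all graphs whose maximum degree $\Delta$ satisfies $\Delta(\Delta+1)<r$ qualify, and conjectured that a linear condition $K\Delta<r$ is enough. A version of this with additional vertices is due to Engstr\"om and Nor\'en~\cite{EN}. For prime $r$, the optimal coloured Tverberg theorem of Blagojevi\'c, Matschke and Ziegler~\cite{BMZ} says that disjoint unions of complete graphs on at most $r-1$ vertices are Tverberg graphs. From it Sober\'on~\cite{So} deduced the conjecture of B\'ar\'any and Larman~\cite{BL} for primes. He also showed that the theorem fails for $r=4$, even for affine maps.

M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c~\cite{BB1,BB2} treated affine maps for all $r$. Let $b(r)$ be the largest prime power dividing $r$. The main theorem of~\cite{BB2} concerns graphs $H$ of maximum degree at most $r-1$ whose blocks are chordal graphs or cycles. It states that $H$ is a Tverberg graph if
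\[
n\ \geq\ N+\max\{\varepsilon_r(H),\ \varepsilon_{b(r)}(H)-1\},
\]
where the deficit $\varepsilon_b(H)$ is, roughly, the sum of the excesses $\max\{0,2\deg(v)-b\}$ over all vertices. In particular, forests of maximum degree at most $\frac{b(r)}2$ need no additional vertices.

In this paper we remove the factor $2$ for forests, and obtain optimal bounds for further classes, when the prime power is a prime. Recall that the \emph{blocks} of a graph are its maximal connected subgraphs without a cut vertex. In a \emph{block graph} all blocks are complete; forests and disjoint unions of complete graphs are examples. A graph is \emph{$m$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $m$. A \emph{clique} is a set of at least two pairwise adjacent vertices.

\begin{definition}
\label{def:class}
Let $p$ be a prime. An edge $uv$ is \emph{light} if $\deg(u)+\deg(v)<p$. A clique $C$ is \emph{light} if $|C|+2a<p$, where $a$ is the largest number of neighbours that a vertex of $C$ has outside $C$. Let $\A_p$ be the smallest class of graphs which contains all graphs without edges, is closed under taking subgraphs, and contains $H$ in each of the following cases:
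\begin{compactenum}[\rm\quad(R1)]
\item deleting some light edge of $H$ leaves a graph in $\A_p$;
\item deleting the edges of some light clique of $H$ leaves a graph in $\A_p$;
\item $H$ has maximum degree at most $p-2$ and all its blocks are in $\A_p$.
\end{compactenum}
Let $\delta_p(H)$ be the least number of vertices whose deletion from $H$ leaves a graph in $\A_p$.
\end{definition}

\begin{theorem}
\label{th:main}
Let $r\geq2$ and $d\geq1$ be integers, let $p$ be a prime dividing $r$, and let $H$ be any graph of maximum degree at most $r-1$ on the vertex set of $\Delta_n$. If
\[
n\ \geq\ N+\delta_p(H),
\]
then $H$ is a Tverberg graph for affine maps $\Delta_n\longrightarrow\R^d$. If $r=p$, then it is a Tverberg graph for continuous maps.
\end{theorem}

For prime $r$ one has $\delta_r(H)\leq\varepsilon_r(H)$ for all graphs considered in the theorem of~\cite{BB2}, so Theorem~\ref{th:main} contains it. The main cases without additional vertices are the following.

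\begin{corollary}
\label{cor:classes}
Let $p$ be a prime dividing $r$ and let $n\geq N$. A graph $H$ on the vertex set of $\Delta_n$ is a Tverberg graph for affine maps, and for continuous maps if $r=p$, in each of these cases:
\begin{compactenum}[\rm\quad(A)]
\item $H$ has maximum degree at most $p-2$, and each block is a complete graph or a cycle;
\item $H$ is $m$-degenerate of maximum degree $\Delta$, and $m+\Delta<p$;
\item $H$ is planar of maximum degree at most $p-3$, and $p\geq17$;
\item $H$ is the union of vertex-disjoint complete graphs with at most $\ell$ vertices each and of a graph of maximum degree $\Delta$, and $\ell+2\Delta<p$.
\end{compactenum}
More generally, it suffices that $H$ has maximum degree at most $p-2$ and each of its blocks is of one of these four types.
\end{corollary}

Part (A) covers all forests of maximum degree at most $p-2$. Part (B) covers chordal graphs of maximum degree $\Delta$ and clique number at most $p-\Delta$, and with $m=\Delta$ it gives Engstr\"om's conjecture for primes with $K=2$. Part (D) with $\Delta=0$ and $r=p$ is the optimal coloured Tverberg theorem. In general it says that the faces can be made rainbow for a colouring with classes of size at most $\ell$ while they avoid the edges of an arbitrary further graph of maximum degree less than $\frac{p-\ell}2$. Table~\ref{tab:compare} shows the gain for small composite $r$.

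\begin{table}[ht]
\centering\small
\begin{tabular}{@{}l|cccccccccc@{}}
\toprule
$r$ & 6&10&14&15&20&21&22&26&28&30\\
$p=b(r)$ & 3&5&7&5&5&7&11&13&7&5\\
\midrule
maximum degree of forests, \cite{BB2} & 1&2&3&2&2&3&5&6&3&2\\
maximum degree of forests, here & 1&3&5&3&3&5&9&11&5&3\\
\midrule
size of all colour classes, \cite{BB2} & 2&3&4&3&3&4&6&7&4&3\\
size of all colour classes, here & 2&4&6&4&4&6&10&12&6&4\\
\bottomrule
\end{tabular}\vspace{5pt}
\caption{\small Bounds for $n=N$ and the composite $r\leq30$ for which $b(r)$ is a prime.}
\label{tab:compare}
\end{table}

The obstruction which shows that these bounds are sharp is a complete bipartite subgraph on $r$ vertices. It generalises the path and the four-cycle observed by Hell~\cite{He}.

\begin{proposition}
\label{prop:obstruction}
Let $r\geq2$, $1\leq\mu\leq d$ and $N\leq n<N+\mu$. If a graph on the vertex set of $\Delta_n$ has $\mu$ vertex-disjoint subgraphs of the form $K_{i,r-i}$ with $0<i<r$, then it is not a Tverberg graph for affine maps.
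\end{proposition}

Let $r=p$ and $n=N$. The graphs $K_{1,p-1}$, $K_{m,p-m}$ with $m\leq\frac p2$, and $K_{2,p-2}$ show that the degree bounds in (A), (B) and (C) cannot be raised by one, in any dimension. In particular, \emph{a forest is a Tverberg graph if and only if its maximum degree is at most $p-2$}. In (D), let $\ell=2h$ with $h$ dividing $\Delta$. Then $K_{\Delta+h,\Delta+h}$ is contained in a graph of the kind described there, so the conclusion fails for $\ell+2\Delta=p+1$.

For block graphs we can also say exactly how many additional vertices are needed.

\begin{theorem}
\label{th:block}
Let $r$ be a prime, $d\geq1$ and $n\geq N$. Let $H$ be a block graph of maximum degree at most $r-1$ on the vertex set of $\Delta_n$, and let $\mu(H)$ be the largest number of vertex-disjoint stars $K_{1,r-1}$ in $H$. The following are equivalent:
\begin{compactenum}[\rm\quad(A)]
\item $H$ is a Tverberg graph for continuous maps;
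\item $H$ is a Tverberg graph for affine maps;
\item $n\geq N+\min\{\mu(H),d\}$.
\end{compactenum}
\end{theorem}

For $d+1$ disjoint copies of $K_r$ this is Sober\'on's theorem~\cite{So}, and his argument settles one boundary case in our proof. Our last result needs no divisibility.

\begin{theorem}
\label{th:all}
Let $p\leq r$ be a prime, let $H$ be a graph of maximum degree at most $r-1$ on the vertex set of $\Delta_n$, and let $n\geq N+\delta_p(H)$. Then every affine map $\Delta_n\longrightarrow\R^d$ has a Tverberg partition which uses every vertex and in which at least $p\lfloor\frac rp\rfloor$ faces contain no edge of $H$.
\end{theorem}

The largest prime $p\leq r$ is $r-o(r)$. So for every $r$, all but $o(r)$ of the faces can be made to avoid the edges of a given forest of maximum degree at most $p-2$.

Two questions remain open. We do not know whether $p$ can be replaced by $r$ in Corollary~\ref{cor:classes}(B) for composite $r$ and affine maps. In (A) and (D) it cannot, by Sober\'on's example for $r=4$. Nor do we know whether (A) extends to all chordal blocks. Note also that for composite $r$ Theorem~\ref{th:main} does not contain the theorem of~\cite{BB2}, which uses proper prime powers and saves one vertex.

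The paper has three further sections. Section~\ref{sec:criterion} gives a criterion of Borsuk--Ulam type in terms of a trace, and passes from a prime number of labels to $r$ faces. Section~\ref{sec:polynomial} verifies the criterion for the class $\A_p$. The results above are deduced in Section~\ref{sec:proofs}.

\section{The trace criterion and its extension to composite numbers}
\label{sec:criterion}

In this section and the next, $p$ is a prime and $G=\Z/p$ has the generator $\gamma$. A \emph{module} is a finite-dimensional representation of $G$ over $\FF_p$.

\subsection{Modules and polynomials}
We use three standard facts.
\begin{compactenum}[\rm\quad(M1)]
\item A module $M$ is a direct sum of $\dim M^G$ Jordan blocks of $\gamma$, each of size at most $p$. It is free if and only if all blocks have size $p$, that is, if $\dim M=p\dim M^G$.
\item Free modules are projective and injective, and the tensor product of a free module with any module is free. An equivariant endomorphism which factors equivariantly through a free module has trace zero.
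\item For an endomorphism $T$ of $M\otimes B$, the \emph{partial trace} $\tr_BT$ is the endomorphism of $M$ defined by linearity and $\tr_B(S\otimes S')=\tr(S')\,S$. It has the same trace as $T$ and is equivariant if $T$ is. If $T$ takes values in $M'\otimes B$, then $\tr_BT$ takes values in $M'$.
\end{compactenum}
For the last claim of (M2), the rule $\tr(ST)=\tr(TS)$ reduces us to an endomorphism of a free module. In a basis permuted freely by $G$, its diagonal entries are constant on orbits.

For $0\leq a\leq p-1$ let $P_a$ be the space of polynomials in $\FF_p[t]$ of degree at most $a$, on which $\gamma$ acts by $g(t)\mapsto g(t+1)$. Since $\gamma-1$ lowers each positive degree by exactly one, $P_a$ is a single Jordan block of size $a+1$. We view tensor products of these modules as spaces of polynomials in several variables, all of which are translated simultaneously. Such polynomials are determined by their values at points with coordinates in $\FF_p$. For $0\leq j\leq2p-3$ we have
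\begin{equation}
\label{eq:sums}
\sum_{c\in\FF_p}c^{\,j}=\begin{cases}-1&\text{if }j=p-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Hence $P_{p-2}$ is the space of functions $\FF_p\longrightarrow\FF_p$ whose values sum to zero.

\subsection{The trace criterion}
Let $H$ be a graph on a linearly ordered set $Y$. With one variable $t_v$ for each $v\in Y$, put
\[
Z_Y:=\bigotimes_{v\in Y}P_{p-2},\qquad
\Pi_H:=\prod_{uv\in E(H),\ u<v}(t_u-t_v),
\]
and let $Z_H\subseteq Z_Y$ be the submodule of polynomials divisible by $\Pi_H$. Here $\Pi_H$ is the graph polynomial, familiar from the work of Alon and Tarsi~\cite{AT}.

\begin{definition}
The graph $H$ is \emph{essential} if some equivariant endomorphism of $Z_Y$ takes its values in $Z_H$ and has non-zero trace.
\end{definition}

An essential graph has maximum degree at most $p-2$, since otherwise $Z_H=0$. As $\Pi_H$ is invariant, multiplication by $\Pi_H$ is then an isomorphism of modules
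\begin{equation}
\label{eq:cofactor}
\bigotimes_{v\in Y}P_{p-2-\deg(v)}\ \cong\ Z_H.
\end{equation}
Traces are a classical tool for discarding summands in modular representation theory, see~\cite{BC,GM}. In that language, $H$ is essential if the inclusion of $Z_H$ in $Z_Y$ is not negligible.

Let $\K$ be the simplicial complex on $Y\times\FF_p$ whose faces are the partial labellings of $Y$ by elements of $\FF_p$. Let $\LL_H\subseteq\K$ consist of those in which adjacent vertices never have the same label. The group $G$ acts freely on both complexes by translating the labels. The next theorem is a variant of Dold's theorem~\cite{Do} which makes no assumption on the connectivity of $\LL_H$.

\begin{theorem}[Trace criterion]
\label{th:trace}
Let $H$ be an essential graph on $N+1\geq2$ vertices. Then there is no equivariant map from $\LL_H$ to a free $G$-CW complex of dimension less than $N$.
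\end{theorem}

\begin{proof}
We use augmented chains with coefficients in $\FF_p$. The complex $\K$ is a join of $N+1$ discrete sets, so it is $(N-1)$-connected. An $N$-chain of $\K$ is a function on $\FF_p^Y$, and it is a cycle exactly when its sum over any single variable vanishes. Thus $Z_Y$ is the module of $N$-cycles of $\K$. A multiple of $\Pi_H$ vanishes at each labelling which is not in $\LL_H$, so $Z_H$ consists of cycles of $\LL_H$.

Suppose that an equivariant map $\LL_H\longrightarrow X$ as in the statement exists. We may take it to be cellular. Since $X$ is free of dimension less than $N$, there is an equivariant augmentation-preserving chain map $C_*(X)\longrightarrow C_*(\K)$. Composing, we get a chain map $\varphi\colon C_*(\LL_H)\longrightarrow C_*(\K)$ of the same kind which is zero in degree $N$.

Let $\iota$ be the chain map given by the inclusion. As $\LL_H$ is free and $\K$ is $(N-1)$-connected, there are equivariant maps $h\colon C_i(\LL_H)\longrightarrow C_{i+1}(\K)$, $i\leq N-1$, with $\iota-\varphi=\partial h+h\partial$ in these degrees. On $C_N(\LL_H)$ put $e:=\iota-h\partial$. Then
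\[
\partial e=(\iota-\partial h)\partial=(\varphi+h\partial)\partial=\partial\varphi=0.
\]
So $e$ is an equivariant map $C_N(\LL_H)\longrightarrow Z_Y$, and it is the identity on cycles. Every equivariant $T\colon Z_Y\longrightarrow Z_H$ therefore satisfies $T=eT$ and factors through the free module $C_N(\LL_H)$. By (M2) it has trace zero, a contradiction.
\end{proof}

\subsection{From $p$ labels to $r$ faces}
The labels are grouped below into blocks of size $p$ and single labels, as in~\cite{BB1}. The $G$-box criterion of that paper needs connectivity, which we do not have. Instead we distribute the vertices among the blocks by means of a triangulation, and remove the ambiguity in the spirit of the constraint method~\cite{BFZ14}.

\begin{proposition}
\label{prop:transfer}
Let $r=kp+s$ with $k\geq1$ and $s\geq0$, let $N=(d+1)(r-1)$, and let $H$ be an essential graph on the vertex set $Y$ of $\Delta_N$.
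\begin{compactenum}[\rm\quad(A)]
\item If $r=p$, then every continuous map $f\colon\Delta_N\longrightarrow\R^d$ has a Tverberg partition which respects $H$.
\item Every affine map $f\colon\Delta_N\longrightarrow\R^d$ has a Tverberg partition into $r$ faces of which at least $kp$ contain no edge of $H$.
\end{compactenum}
\end{proposition}

\begin{proof}
Write a point of $\LL_H$ as $x=\sum_v\lambda_v\,(v,c_v)$, where $\lambda\in\Delta_N$ and the label $c_v$ is defined if $\lambda_v>0$. Let $W$ be the space of families $(y_c:c\in\FF_p)$ of vectors in $\R^{d+1}$, modulo the constant families. It has dimension $(d+1)(p-1)$, and $G$ acts freely on $W-\{0\}$.

(A) Let $m_c$ be the sum of the $\lambda_v$ with $c_v=c$. Put $y_c:=m_c\big(1,f(\sum_{c_v=c}\lambda_vv/m_c)\big)$, and $y_c:=0$ if $m_c=0$. This defines an equivariant map $\LL_H\longrightarrow W$. The unit sphere of $W$ has dimension $N-1$, so by Theorem~\ref{th:trace} the map has a zero. At a zero the $p$ label classes form the required partition.

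(B) Put $x_v:=(1,f(v))\in\R^{d+1}$ and $M:=(d+1)(k+s-1)$. Let $w_j:=p$ for $1\leq j\leq k$, and $w_j:=1$ for $k<j\leq k+s$.

\emph{Step 1: Distributing the weights.} For $\theta\in\R^{Y\times[k+s]}$ let $z_j(\theta):=\frac1{w_j}\sum_v\theta_{v,j}x_v$. Consider the linear map
\[
\Lambda(\theta):=\Big(\big(\textstyle\sum_j\theta_{v,j}\big)_{v\in Y},\ \big(z_j(\theta)-z_1(\theta)\big)_{j\geq2}\Big)\ \in\ \R^Y\oplus\R^M.
\]
The image $Q$ of the standard simplex is a polytope in an affine hyperplane which misses the origin. Triangulate $Q$ without new vertices, lift each vertex of $Q$ to a standard basis vector, and extend affinely over the simplices. We obtain a continuous section of $\Lambda$ over $Q$. The basis vectors in the support of any of its values have linearly independent images under $\Lambda$.

For $\lambda\in\Delta_N$ the point $(\lambda,0)$ lies in $Q$, being the image of $(\lambda_vw_j/r)_{v,j}$. Let $\theta(\lambda)$ be the value of the section there. If $S$ is the support of $\lambda$, then the independent images just mentioned lie in $\R^S\oplus\R^M$. So $\theta(\lambda)$ has at most $|S|+M$ non-zero entries, and each $v\in S$ accounts for at least one. Hence at most $M$ of the numbers
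\[
\rho_v(\lambda):=\lambda_v-\max_j\theta_{v,j}(\lambda)\ \geq\ 0
\]
are non-zero.

\emph{Step 2: The test map.} Let $\K'$ be the $(M-1)$-skeleton of $\K$. By Step~1,
\[
\Phi_1(x):=\sum_v\rho_v(\lambda)\,(v,c_v)
\]
lies in the cone over $\K'$. Let $\Phi_2(x)\in W^k$ have as its $j$-th component the class of the family $\big(\sum_{c_v=c}\theta_{v,j}(\lambda)\,x_v:c\in\FF_p\big)$. Both maps are equivariant. They are continuous because $\rho_v$ and $\theta_{v,j}$ lie between $0$ and $\lambda_v$. If they had no common zero, normalising would give an equivariant map from $\LL_H$ to the join of $\K'$ with the unit sphere of $W^k$. This join is free of dimension
\[
M+k(d+1)(p-1)-1=N-1,
\]
contrary to Theorem~\ref{th:trace}. So there is a common zero $x$.

\emph{Step 3: The partition.} Since $\Phi_1(x)=0$, each $v$ with $\lambda_v>0$ has a unique index $j(v)$ with $\theta_{v,j(v)}=\lambda_v$. For $j\leq k$ and $c\in\FF_p$ let $F_{j,c}$ consist of the vertices with $j(v)=j$ and $c_v=c$. For $j>k$ let $F_j$ consist of the vertices with $j(v)=j$. As $\Phi_2(x)=0$, the sum of $\lambda_vx_v$ over $F_{j,c}$ is $z_j$, and so is the sum over $F_j$. All $z_j$ coincide, and their first coordinate is $\frac1r$. Thus these $r$ faces form a Tverberg partition. No $F_{j,c}$ contains an edge of $H$, because $x\in\LL_H$.
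\end{proof}

\section{Multiples of the graph polynomial}
\label{sec:polynomial}

The aim of this section is the following theorem. After two general lemmas we treat the rules (R1), (R2) and (R3) in turn.

\begin{theorem}
\label{th:essential}
Every graph in $\A_p$ is essential.
\end{theorem}

\begin{lemma}
\label{lem:basic}
Graphs without edges are essential, and so are disjoint unions and subgraphs of essential graphs.
\end{lemma}

\begin{proof}
The identity of $Z_Y$ has trace $(p-1)^{|Y|}\neq0$. For disjoint unions take the tensor product of the endomorphisms. Deleting an edge enlarges $Z_H$. For a vertex $v$ we have $Z_H\subseteq Z_{H-v}\otimes P_{p-2}$, and we take the partial trace over the last factor.
\end{proof}

\begin{lemma}
\label{lem:reduction}
Let $C$ be a clique of $H$, and suppose that the graph $H'$ obtained by deleting the edges inside $C$ is essential. Assume that
\[
\bigotimes_{v\in C}P_{p-2-\deg_{H'}(v)}=M_0\oplus M_1
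\]
as modules, where $M_0$ is free and every element of $M_1$ is divisible by $t_u-t_v$ for all distinct $u,v\in C$. Then $H$ is essential.
\end{lemma}

\begin{proof}
By~\eqref{eq:cofactor}, $Z_{H'}$ is the direct sum of $\Pi_{H'}(M_0\otimes B)$ and $\Pi_{H'}(M_1\otimes B)$, where $B$ collects the factors outside $C$. The first summand is free and the second lies in $Z_H$. Split an equivariant map $T\colon Z_Y\longrightarrow Z_{H'}$ of non-zero trace accordingly as $T_0+T_1$. Then $\tr T_0=0$ by (M2), so $\tr T_1\neq0$.
\end{proof}

\subsection{Light edges}
The operator in the next proof is the Casimir operator of $\mathfrak{sl}_2$, written by means of Cayley's $\Omega$-process.

\begin{lemma}
\label{lem:edge}
Let $1\leq a,b\leq p-2$ with $a+b\geq p-1$. Then the module $M:=P_a\otimes P_b$, in the variables $x$ and $y$, is a direct sum $M_0\oplus M_1$ in which $M_0$ is free and all elements of $M_1$ are divisible by $x-y$.
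\end{lemma}

\begin{proof}
Put $w:=x-y$ and
\[
\Omega:=\partial_x(b-y\partial_y)-\partial_y(a-x\partial_x)=b\,\partial_x-a\,\partial_y+w\,\partial_x\partial_y.
\]
The first expression shows that $\Omega$ maps $M$ to $P_{a-1}\otimes P_{b-1}$. The second shows that it commutes with translations. So $E:=w\Omega$ is an equivariant endomorphism of $M$. Let $M_0$ be the kernel and $M_1$ the image of a high power of $E$. Then $M=M_0\oplus M_1$, and the elements of $M_1$ are divisible by $w$.

Filter $M$ by the subspaces $w^j(P_{a-j}\otimes P_{b-j})$, where $0\leq j\leq\min\{a,b\}$. The $j$-th quotient has dimension $a+b+1-2j$. Differentiating gives
\[
E(w^jg)\equiv j(a+b+1-j)\,w^jg\pmod{w^{j+1}},
\]
with equality if $g=1$. In the given range of $j$ the scalar vanishes exactly for $j=0$ and for $j=j_1:=a+b+1-p$, and $j_1$ does lie in this range. Hence $\dim M_0=p$ if $j_1=0$. Otherwise $\dim M_0=2(a+b+1)-2j_1=2p$.

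An invariant $g\in M$ satisfies $g(x,y)=g(x-y,0)$ on $\FF_p^2$, and hence as a polynomial. So $M^G$ has the basis $w^j$, $0\leq j\leq\min\{a,b\}$, which consists of eigenvectors of $E$. Therefore $M_0^G$ is spanned by $1$ and $w^{j_1}$. In both cases $\dim M_0=p\dim M_0^G$, and $M_0$ is free by (M1).
\end{proof}

\begin{proposition}
\label{prop:edge}
If $uv$ is a light edge of $H$ and $H-uv$ is essential, then $H$ is essential.
\end{proposition}

\begin{proof}
The numbers $a:=p-1-\deg_H(u)$ and $b:=p-1-\deg_H(v)$ satisfy the assumptions of Lemma~\ref{lem:edge}. Apply Lemma~\ref{lem:reduction} with $C=\{u,v\}$.
\end{proof}

\subsection{Light cliques}
Adding the edges of a clique one at a time would require $2|C|+2a\leq p+1$. To reach $|C|+2a<p$ we add them all at once. We use an analogue over $\FF_p$ of de Bruijn's Pfaffian integral~\cite{dB}, together with Dunkl operators~\cite{Du}. The link between the radical of a form and the common kernel of these operators is well known in characteristic zero~\cite{DJO}.

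\begin{lemma}
\label{lem:clique}
Let $\ell\geq2$ be even, let $a\geq0$ with $\ell+2a=p-1$, and put $V:=\prod_{1\leq i<j\leq\ell}(t_i-t_j)$. Then the submodule $V\cdot P_a^{\otimes\ell}$ of $P_{p-2-a}^{\otimes\ell}$ has a free complement.
\end{lemma}

\begin{proof}
Note that $p$ is odd. Put $b:=p-2-a=a+\ell-1$ and $U:=P_a^{\otimes\ell}$, and let $s_{ij}$ exchange $t_i$ and $t_j$.

\emph{Step 1: A linear functional.} For $g,h\in P_{p-2}$ let $\langle g,h\rangle:=\sum_{c\in\FF_p}\tilde g(c)h(c)$, where $\tilde g\in P_{p-1}$ is an antiderivative of $g$. The choice of $\tilde g$ does not matter, as the values of $h$ sum to zero, and the form is invariant. By~\eqref{eq:sums}, $\langle t^i,t^j\rangle$ is $-\frac1{i+1}$ if $i+j=p-2$ and zero otherwise. So the form is skew-symmetric. Define an invariant functional on $P_{p-2}^{\otimes\ell}$ by
\[
\omega(g_1\otimes\dots\otimes g_\ell):=\Pf\big(\langle g_i,g_j\rangle\big)_{1\leq i,j\leq\ell}.
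\]
It has three properties:
\begin{compactenum}[\rm\quad(i)]
\item $\omega(s_{ij}g)=-\omega(g)$;
\item $\omega(\partial_ig)=0$ if $V$ divides $g$, where $\partial_i=\partial/\partial t_i$;
\item $\omega\big(V\cdot(t_1\cdots t_\ell)^a\big)\neq0$.
\end{compactenum}
The first is a property of Pfaffians. For (ii), each term of the Pfaffian pairs $t_i$ with some $t_j$. Up to sign, this pairing turns $\partial_ig$ into $\sum_cg|_{t_i=t_j=c}$, which is zero. By (i), the value in (iii) is $\pm\ell!$ times the Pfaffian of $(\langle t^{a+i},t^{a+j}\rangle)_{0\leq i,j<\ell}$. Since $2a+\ell-1=p-2$, the non-zero entries of this matrix are exactly those on the antidiagonal.

\emph{Step 2: A bilinear form.} For $g,h\in U$ put $\beta(g,h):=\omega(Vgh)$. The operators
\[
\partial_{ij}g:=\frac{g-s_{ij}g}{t_i-t_j},\qquad D_i:=\partial_i+\frac12\sum_{j\neq i}\partial_{ij}
\]
map $U$ to itself and lower the total degree. The polynomial $V_{ij}:=V/(t_i-t_j)$ is fixed by $s_{ij}$, and so is $(s_{ij}g)h+g(s_{ij}h)$. Hence (i) gives
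\[
\beta(\partial_{ij}g,h)+\beta(g,\partial_{ij}h)=2\,\omega(V_{ij}\,gh).
\]
Since $\partial_iV=\sum_{j\neq i}V_{ij}$, it follows from this and (ii) that
\[
\beta(D_ig,h)+\beta(g,D_ih)=\omega\big(\partial_i(Vgh)\big)=0.
\]
Thus each $D_i$ preserves the radical of $\beta$.

\emph{Step 3: The form $\beta$ is non-degenerate.} Otherwise let $g=\sum_\eta g_\eta t^\eta$ be a non-zero element of the radical of least total degree. By Step~2, $D_ig=0$ for all $i$, and by (iii), $g$ is not constant. Let $\nu>0$ be the largest value of $\|\eta\|^2=\sum_i\eta_i^2$ with $g_\eta\neq0$.

Modulo monomials whose exponents have smaller norm, $t_i\partial_{ij}t^\eta$ equals $t^\eta$ if $\eta_i>\eta_j$, equals $-s_{ij}t^\eta$ if $\eta_i<\eta_j$, and is zero if $\eta_i=\eta_j$. So for every $\eta$ with $\|\eta\|^2=\nu$, the coefficient of $t^\eta$ in $t_iD_ig=0$ gives
\begin{equation}
\label{eq:singular}
\eta_i\,g_\eta+\frac12\sum_{j:\ \eta_j<\eta_i}\big(g_\eta-g_{s_{ij}\eta}\big)=0.
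\end{equation}
Fix such an $\eta$ with $g_\eta\neq0$, and let $e=\eta_i\leq a$ be its smallest positive entry. Put $J:=\{i\}\cup\{j:\eta_j=0\}$. For $j\in J$ let $y_j$ be the coefficient in $g$ of the exponent obtained from $\eta$ by moving the entry $e$ from position $i$ to position $j$. Applied to these exponents,~\eqref{eq:singular} reads
\[
(2e+|J|)\,y_j=\sum_{j'\in J}y_{j'}\qquad(j\in J).
\]
Summing over $j$ gives $2e\sum_jy_j=0$, so the right-hand side vanishes. As $0<2e+|J|\leq2a+\ell<p$, all $y_j$ are zero. This contradicts $y_i=g_\eta\neq0$.

\emph{Step 4: The complement.} The equivariant map $P_b^{\otimes\ell}\longrightarrow U^*$ which sends $g$ to $h\mapsto\omega(gh)$ is bijective on $VU$, by Step~3. So its kernel $M_0$ is a complement of $VU$, and $P_b^{\otimes\ell}\cong U\oplus M_0$.

Since $(a+1)+(b+1)=p$, we have $P_{p-1}/P_a\cong P_b$ and $P_{p-1}/P_b\cong P_a$. Tensoring with $P_b$ and $P_a$, respectively, embeds $P_a\otimes P_b$ in two free modules, with quotients $P_b\otimes P_b$ and $P_a\otimes P_a$. By Schanuel's lemma for injective modules, these quotients become isomorphic after free summands are added. As $\ell$ is even, the same holds for $P_b^{\otimes\ell}$ and $U$. They therefore have the same Jordan blocks of size less than $p$, and so $M_0$ is free.
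\end{proof}

\begin{proposition}
\label{prop:clique}
If deleting the edges of a light clique $C$ of $H$ leaves an essential graph, then $H$ is essential.
\end{proposition}

\begin{proof}
Here $p$ is odd, as $|C|\geq2$. By Lemma~\ref{lem:basic} we may enlarge $H$. If $|C|$ is odd, add to the clique a new vertex with no other neighbours; by parity the clique stays light. So let $\ell:=|C|$ be even and put $a:=\frac{p-1-\ell}2$. Attach new leaves until each vertex of $C$ has exactly $a$ neighbours outside $C$. The graph without the edges of $C$ has gained only pendant edges, which are light in it, and possibly a vertex. So it is still essential, by Lemma~\ref{lem:basic} and Proposition~\ref{prop:edge}. Now Lemma~\ref{lem:clique} verifies the assumption of Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Blocks}
We first move the endomorphism of an essential graph to a smaller module, and then glue.

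\begin{lemma}
\label{lem:rooted}
Let $H$ be an essential graph on $Y$, let $v\in Y$ have degree $e$, and put $B:=Z_{Y-\{v\}}$. Then there is an equivariant endomorphism $R$ of $P_e\otimes B$ whose values are divisible by $\Pi_H$ and which satisfies $\tr_BR=\id$.
\end{lemma}

\begin{proof}
Let $T\colon Z_Y\longrightarrow Z_H$ be equivariant of non-zero trace. Replace $t_v$ by two variables $t'$ and $t''$, and let $\pi\colon P_{p-2-e}\otimes P_e\otimes B\longrightarrow Z_Y$ set both equal to $t_v$. Define $\psi$ on $Z_H$ by
\[
\psi(g\,\Pi_H):=g|_{t_v=t'}\cdot\Pi_H|_{t_v=t''}.
\]
Both maps are equivariant and $\pi\psi$ is the inclusion, so $\tr(\psi T\pi)=\tr T\neq0$. Let $R'$ be the partial trace of $\psi T\pi$ over $P_{p-2-e}$. By (M3), it is an equivariant endomorphism of $P_e\otimes B$ of non-zero trace whose values are divisible by $\Pi_H$.

The endomorphism $S:=\tr_BR'$ commutes with the single Jordan block of $P_e$, so it has only one eigenvalue. Since $\tr S\neq0$, it is invertible. Take $R:=R'\circ(S^{-1}\otimes\id)$.
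\end{proof}

\begin{proposition}
\label{prop:blocks}
Let $H$ be the union of two essential graphs $H_1$ and $H_2$ which share exactly one vertex $v$. If $\deg_H(v)\leq p-2$, then $H$ is essential.
\end{proposition}

\begin{proof}
Let $e_i$ be the degree of $v$ in $H_i$ and put $e_0:=p-2-e_1-e_2\geq0$. The multiplication
\[
\pi\colon P_{e_0}\otimes P_{e_1}\otimes P_{e_2}\longrightarrow P_{p-2}
\]
has an equivariant section $\sigma$. Indeed, the binomial coefficients $\binom{p-2}i$ are non-zero in $\FF_p$. So every $g\in P_{p-2}$ is the restriction to the diagonal of a unique symmetric multi-affine polynomial in $p-2$ variables, its polar form. By uniqueness the polar form commutes with translations. To obtain $\sigma(g)$, identify its variables in groups of sizes $e_0$, $e_1$ and $e_2$.

Let $R_i$ be the endomorphism of $P_{e_i}\otimes B_i$ given by Lemma~\ref{lem:rooted} for $H_i$. On $Z_Y=P_{p-2}\otimes B_1\otimes B_2$ consider, with the evident reordering of the factors,
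\[
T:=(\pi\otimes\id)\circ(\id\otimes R_1\otimes R_2)\circ(\sigma\otimes\id).
\]
Its values are divisible by $\Pi_{H_1}\Pi_{H_2}=\Pi_H$. Its partial trace over $B_1\otimes B_2$ is $\pi\sigma=\id$, so $\tr T=p-1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:essential}]
By Lemma~\ref{lem:basic}, the class of essential graphs contains the graphs without edges and is closed under taking subgraphs. It is closed under (R1) and (R2) by Propositions~\ref{prop:edge} and~\ref{prop:clique}. Every graph is built from its blocks by disjoint unions and by gluing at single vertices. So Lemma~\ref{lem:basic} and Proposition~\ref{prop:blocks} give closure under (R3).
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

If $H$ has maximum degree at most $r-1$, then any Tverberg partition can be \emph{completed}. To do so, put the unused vertices, one after another, into faces which contain none of their neighbours. The result is a Tverberg partition which uses every vertex, and no face has gained an edge of $H$.

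\subsection{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:all}}
Since $n\geq N+\delta_p(H)$ and $\A_p$ is closed under taking subgraphs, some set $Y$ of $N+1$ vertices induces a graph in $\A_p$. This graph is essential by Theorem~\ref{th:essential}. Apply Proposition~\ref{prop:transfer} with $k=\lfloor\frac rp\rfloor$ to the restriction of the given map to the face spanned by $Y$, and complete the partition. Part (B) of the proposition gives Theorem~\ref{th:all}, and the affine case of Theorem~\ref{th:main} when $p$ divides $r$. Part (A) gives the continuous case. \qed

\subsection{Proof of Corollary~\ref{cor:classes}}
It suffices to show that graphs of the four types lie in $\A_p$. The last sentence then follows from (R3), and Theorem~\ref{th:main} applies with $\delta_p(H)=0$. Note that by (R1) a graph lies in $\A_p$ if each of its subgraphs which has an edge has a light edge. When checking this we may discard isolated vertices.

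(B) Each such subgraph has a vertex of degree at most $m$, and any edge at this vertex is light.

(C) An edge at a vertex of degree one or two is light. A planar graph of minimum degree at least three has an edge whose ends have degree sum at most $13$, by Borodin's extension~\cite{Bo} of a theorem of Kotzig.

(D) The given complete graphs with at least two vertices are light cliques, and they stay light when the edges of the others are deleted. After all of them are removed by (R2), a graph of maximum degree at most $\Delta<\frac p2$ remains, which is of type (B).

(A) A complete block has at most $p-1$ vertices, so it is of type (D). A cycle occurs only if $p\geq5$, and then it is of type (B). Now apply (R3). \qed

\medskip
We also check the inequality $\delta_r(H)\leq\varepsilon_r(H)$ for prime $r$ claimed in Section~\ref{sec:intro}. Both sides are additive over components. Complete graphs on fewer than $r$ vertices and stars with at most $r-2$ leaves have $\delta_r=0$. For $K_r$ we have $\delta_r=1\leq r-\lfloor\frac{2r+1}3\rfloor=\varepsilon_r$. Other components occur only for odd $r$. In them each vertex of degree greater than $\frac r2$ contributes at least one to $\varepsilon_r$, by its definition in~\cite{BB2}. Deleting these vertices leaves a graph of type (B).

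\subsection{Proof of Proposition~\ref{prop:obstruction}}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. For $1\leq j\leq\mu$ send the two sides of the $j$-th subgraph to $e_j$ and to $-e_j$. At most $N+\mu-\mu r=(d+1-\mu)(r-1)$ vertices remain. Send at most $r-1$ of them to each of the points $0,e_{\mu+1},\dots,e_d$, and extend affinely.

Suppose that a Tverberg partition respects the graph, and let $z$ be a common point of the images of its faces. For each $j$, fewer than $r$ vertices have positive $j$-th coordinate. Some face contains none of them, so $z_j\leq0$. In the same way $z_j\geq0$, and thus $z=0$. No face contains vertices mapped to both $e_j$ and $-e_j$. Hence each of the $r$ faces must contain a vertex mapped to $0$, but there are at most $r-1$ of these. \qed

\subsection{Proof of Theorem~\ref{th:block}}
Clearly (A) implies (B), and (B) implies (C) by Proposition~\ref{prop:obstruction}. We prove (A), assuming (C). Write $\mu:=\mu(H)$, and let $N[v]$ denote the set consisting of $v$ and its neighbours. Call $v$ \emph{full} if it has degree $r-1$. The vertex sets of the stars $K_{1,r-1}$ in $H$ are the sets $N[v]$ with $v$ full.

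\medskip
\emph{Step 1: $\delta_r(H)\leq\mu$.} Choose a root in each component, and let the \emph{depth} of a vertex be its distance from the root. Every other vertex $v$ has a unique neighbour of smaller depth, its \emph{parent}. The neighbours of $v$ which are not deeper than $v$ all lie in the complete block containing $v$ and its parent. A root is regarded as its own parent.

We claim that if $N[w]$ meets $N[v]$ and $w$ is not deeper than $v$, then $N[w]$ contains the parent $u$ of $v$. This is clear if $v$ is a root. Otherwise let $x\in N[v]\cap N[w]$ with $x\neq u$. If $x$ is deeper than $v$, then both $v$ and $w$ are the parent of $x$, so $w=v$. If not, then $x$ has the same depth and parent as $v$, and $w$ lies in the complete block containing $x$ and $u$. This proves the claim.

Now repeatedly choose a deepest full vertex $v$ for which $N[v]$ contains no marked vertex, and mark its parent. By the claim the chosen sets $N[v]$ are pairwise disjoint, so at most $\mu$ vertices get marked. Deleting them leaves a block graph of maximum degree at most $r-2$. It lies in $\A_r$, as shown in the proof of Corollary~\ref{cor:classes}.

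\medskip
\emph{Step 2: Reduction to one case.} If $n\geq N+\mu$, then Theorem~\ref{th:main} gives (A). Otherwise $\mu\geq d+1$ by (C). Since $n+1\geq\mu r$, we then have
\[
N\leq\mu(r-1)\leq n+1-\mu\leq N.
\]
So $\mu=d+1$ and $n+1=(d+1)r$. The vertex set is therefore the disjoint union of sets $N[v_0],\dots,N[v_d]$ with all $v_i$ full. For this case we adapt the argument of Sober\'on~\cite[Sec.\,2]{So}.

\medskip
\emph{Step 3: The remaining case.} Let $U:=\{v_1,\dots,v_d\}$. Let $H'$ arise from $H$ by deleting $U$ and the edges at $v_0$. It is a block graph on $N+1$ vertices. Its maximum degree is at most $r-2$, because each vertex other than $v_0,\dots,v_d$ is adjacent to one of them. So $H'$ is essential.

Let $\Sigma$ be the complex of independent sets of $H'$ with at most $d+1$ elements. For $\sigma\in\Sigma$ let $I_\sigma\subseteq\Delta_n$ be the complex of subsets of $\sigma\cup U$ which are independent in $H$. If $\sigma$ is not independent in $H$, then it contains two elements of $N[v_0]$. It therefore misses some $N[v_i]$ with $i\geq1$, and $I_\sigma$ is a cone with apex $v_i$. By induction over the skeleta we obtain a continuous map $g\colon\Sigma\longrightarrow\Delta_n$ with $g(\sigma)\subseteq I_\sigma$ for all $\sigma$, which is the inclusion on the faces independent in $H$.

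Given a continuous $f\colon\Delta_n\longrightarrow\R^d$, extend $f\circ g$ to a continuous map $h$ on the simplex $\Delta_N$ spanned by the vertices of $H'$. Approximate $h$ by piecewise affine maps in general position. By Proposition~\ref{prop:transfer}(A), each of them has a Tverberg partition $(\sigma_1,\dots,\sigma_r)$ which respects $H'$. General position gives the first inequality in
\[
(r-1)d\ \leq\ \sum_i\min\{d,\dim\sigma_i\}\ \leq\ \sum_i\dim\sigma_i\ \leq\ N+1-r\ =\ (r-1)d.
\]
So all $\sigma_i$ lie in $\Sigma$. Passing to the limit, we find pairwise disjoint faces $\sigma_i\in\Sigma$ and points $x_i\in\sigma_i$ with $f(g(x_1))=\dots=f(g(x_r))$.

If $v_0\notin\sigma_i$, then $\sigma_i$ is independent in $H$ and $g(x_i)=x_i$. At most one $\sigma_i$ contains $v_0$. We replace it by a face of $I_{\sigma_i}$ containing $g(x_i)$, which is independent in $H$ and disjoint from the other faces. This gives a Tverberg partition of $f$ which respects $H$, and it remains to complete it. \qed

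\end{document}
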